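\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=1in, bottom=1.2in, left=1.2in, right=1.2in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\F}{\mathcal{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{On the quasi-isometries of a Heintze group and the resonances of its derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N\rtimes_\alpha\R$ be a purely real Heintze group that is not of Carnot type. We show that its quasi-isometries act on the boundary by affine maps modulo a canonical normal subgroup of step at most two, provided that no generalized eigenspace of $\alpha$ generates a subalgebra of step three or more. When the generalized eigenspaces are abelian, for instance when the eigenvalues are simple, this subgroup is abelian and we describe all the quasi-isometries: each one is an affine map composed with a shear, and the shears satisfy a linear condition. No assumption is made on the step of $N$ or on the Jordan blocks of $\alpha$. We deduce an algebraic criterion for rigidity in the sense of Pansu.
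\end{abstract}
\begin{quote}
\footnotesize{\textbf{Keywords}: Heintze group, quasi-isometry, bi-Lipschitz map, shear, Mautner phenomenon}
\end{quote}
\begin{quote}
\footnotesize{\textbf{AMS MSC 2020}: 20F67, 30L10, 22E25, 53C30}
\end{quote}

\section{Introduction}

By a theorem of Heintze \cite{Hei}, the homogeneous manifolds of negative curvature are modelled on the groups $X_\alpha=N\rtimes_\alpha\R$. Here $N$ is a simply connected nilpotent Lie group, and the derivation $\alpha$ of its Lie algebra $\n$ has its spectrum in the open right half-plane. For questions of large scale geometry one may assume that the spectrum is real \cite{Cor}, and we always do so. We write $\n_\lambda$ for the generalized eigenspaces of $\alpha$. The group is of \emph{Carnot type} when $\n$ is generated by the eigenvectors of the smallest eigenvalue.

Two problems guide the study of these groups. One is to classify them up to quasi-isometry, and Cornulier \cite{Cor} conjectured that quasi-isometric groups are isomorphic. The other, finer, problem is to describe the quasi-isometries themselves. Its model is Pansu's theorem \cite{Pan} that the quasi-isometries of a quaternionic hyperbolic space are close to isometries.

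If $X_\alpha$ is not of Carnot type, its quasi-isometries correspond to the bi-Lipschitz maps of $N$ for a visual metric \cite{Car,LX}. Carrasco Piaggio and Sequeira \cite{CS} used the foliations preserved by these maps to show that the characteristic polynomial of $\alpha$ is an invariant up to scaling. The maps themselves have been described for particular groups: for $N$ abelian by Dymarz--Peng and Xie \cite{DP,Xie14}, and for the Heisenberg group by Xie \cite{Xie15a,Xie15b}. The work closest to ours is that of Dymarz, Fisher and Xie \cite{DFX}. They treat extensions of one Carnot group by another, express the maps that are similarities on the base and on the fibres by means of shears, and classify the corresponding Heintze groups. In this note we describe the maps when $N$ has any step and the tower of foliations has any length.

An example shows what to expect. Let $\n=\mathrm{Span}(X,Y,Z)$ with $[X,Y]=Z$, and let $\alpha=\mathrm{diag}(1,a,1+a)$ with $a>1$. Let $y:N\to\R$ be the homomorphism dual to $Y$. If $u:\R\to\R$ is H\"older of exponent $1/a$ and $v'=u$, then
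$$x\mapsto x\exp\big(u(y(x))X+v(y(x))Z\big)$$
is bi-Lipschitz. These maps form an infinite-dimensional group, but they only move points along the abelian normal subgroup $\exp\mathrm{Span}(X,Z)$. The preserved foliations do not explain why $y$ cannot be reparametrized too. The reason is that $X$ and $Y$ have different eigenvalues and do not commute. We show that this mechanism is general.

Let $\m$ be an ideal of $\n$ and $M=\exp\m$. A map $f:N\to N$ is \emph{affine modulo $\m$} if, for each $g\in N$, the coset $f(x)^{-1}f(xg)M$ does not depend on $x$. Let $\m_\alpha$ be the smallest $\alpha$-invariant ideal modulo which all bi-Lipschitz maps of $N$ are affine. We say that $\alpha$ is \emph{non-resonant} if $[\n_\lambda,\n_\lambda]=0$ for all $\lambda$. This holds if the eigenvalues are simple, or if none of them is twice another. We say that $\alpha$ has \emph{no triple resonance} if $[\n_\lambda,[\n_\lambda,\n_\lambda]]=0$ for all $\lambda$.

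\begin{theorem}\label{main}
Let $X_\alpha$ be any purely real Heintze group. Put $\m=\m_\alpha$ and $\m_\lambda=\m\cap\n_\lambda$, and let $\ft$ be the ideal of $\n$ generated by the spaces $[\m_\lambda,[\m_\lambda,\m_\lambda]]$. Then
$$[\m_\lambda,\m_\mu]\subset\ft\quad\text{whenever }\lambda\neq\mu.$$
If $\alpha$ has no triple resonance, then $[\m,\m]$ is central in $\n$, so $\m$ has step at most two. If $\alpha$ is non-resonant, then $\m$ is abelian.
\end{theorem}

Step two does occur, because the bi-Lipschitz contact maps of the Heisenberg group act on its product with any other factor.

Let $\Aut(N,\alpha)$ be the group of automorphisms of $N$ that commute with $\alpha$. Let $\lambda^*$ be the largest eigenvalue of $\alpha$ on $\n/[\n,\n]$.

\begin{corollary}\label{rigid}
Suppose that $X_\alpha$ is not of Carnot type and that $\alpha$ has no triple resonance. Suppose also that $\mathrm{ad}_v^2\neq0$ for every nonzero $v\in\n_\lambda$ with $\lambda\leq\lambda^*$. Then the quasi-isometry group of $X_\alpha$ is $N\rtimes\Aut(N,\alpha)$.
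\end{corollary}

For instance, let $\n$ have basis $e_1,\dots,e_n$ with $n\geq5$, where $[e_i,e_j]=(j-i)e_{i+j}$ for $i+j\leq n$ and the other brackets vanish, and let $\alpha e_i=ie_i$. Here $\lambda^*=2$, $\mathrm{ad}_{e_1}^2e_2=2e_4$ and $\mathrm{ad}_{e_2}^2e_1=-e_5$. The group $\Aut(N,\alpha)$ consists of the maps $e_i\mapsto t^ie_i$, $t\neq0$. Hence, for the metric in which the $e_i$ and the vertical vector are orthonormal, every quasi-isometry of $X_\alpha$ is at bounded distance from an isometry.

Our second result completes the description in the non-resonant case. Let $\varrho_\alpha$ be a visual metric on $N$. For an $\alpha$-invariant abelian ideal $\fa$, let $\mathcal S(\fa)$ be the vector space of maps $s:N\to\fa$ for which there is $C$ such that
\begin{equation}\label{shear}
\varrho_\alpha\big(1,\exp(s(xg)-\Ad(g^{-1})s(x))\big)\leq C\varrho_\alpha(1,g)\qquad(x,g\in N).
\end{equation}

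\begin{theorem}\label{description}
Let $\alpha$ be non-resonant. Every bi-Lipschitz map of $N$ has the form
$$f(x)=h\,\varphi\big(x\exp s(x)\big),\qquad h\in N,\quad\varphi\in\Aut(N,\alpha),\quad s\in\mathcal S(\m_\alpha).$$
Conversely, let $\fa$ be an $\alpha$-invariant abelian ideal and $s\in\mathcal S(\fa)$. Then $x\mapsto x\exp(\epsilon s(x))$ is bi-Lipschitz for all small $\epsilon$.
\end{theorem}

Apart from the real hyperbolic spaces, non-resonant groups are not of Carnot type, so this describes all their quasi-isometries. It also shows that $\m_\alpha$ is determined by the linear condition (\ref{shear}). The proof applies to maps between two different groups, and has the following by-product.

\begin{corollary}\label{classification}
Two quasi-isometric purely real Heintze groups with non-resonant derivations are isomorphic.
\end{corollary}

We do not prove that $\ft$ always vanishes. Thus Theorem \ref{main} says little about Carnot groups of step three or more, where the question is related to the regularity conjecture of Kleiner, M\"uller and Xie \cite{KMX}. Our method needs two different eigenvalues and does not apply there.

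The proof of Theorem \ref{main} has two parts. A coordinate of high weight cannot vary along a direction of low weight. We first show, by a version of Mautner's phenomenon \cite{Moo}, that this invariance spreads to the normal subgroup $J$ generated by the low directions. Along $J$ the map is then affine modulo an abelian ideal, so it can be averaged. We next compare the averages on neighbouring cosets of $J$, and find that the directions which fail to commute with the low ones are rigid. The argument only uses H\"older estimates with exponents close to $1$, so Jordan blocks cause no difficulty. The averaging by Day's fixed point theorem in Section \ref{averaging} follows its use for shears in \cite{DFX}.

\section{Preliminaries on boundary maps and their cocycles}

The boundary of $X_\alpha$ is $N\cup\{\infty\}$. We also write $e^{t\alpha}$ for the automorphisms of $N$ generated by $\alpha$. A \emph{visual metric} is a continuous left-invariant quasi-metric $\varrho_\alpha$ on $N$ that is multiplied by $e^t$ under $e^{t\alpha}$. Any two are bi-Lipschitz equivalent. Bi-Lipschitz maps are always assumed to be bijective. We use the following known results; see \cite[Sections 2--4]{CS} for an account.

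\begin{enumerate}[label={(Fact }\arabic*{)},leftmargin=1.8cm]
\item A group of Carnot type is only quasi-isometric to groups of Carnot type. Let $N_1\rtimes_\alpha\R$ and $N_2\rtimes_\beta\R$ be of non-Carnot type, with the same smallest eigenvalue. Then boundary extension identifies the quasi-isometries between them, up to bounded distance, with the bi-Lipschitz maps $N_1\to N_2$ \cite{Car,LX}.
\item For $N$ abelian, let $K(\alpha)$ be the span of the eigenvectors in the largest Jordan blocks of the smallest eigenvalue. A bi-Lipschitz map between two abelian groups sends the cosets of $K(\alpha)$ onto those of $K(\beta)$ \cite{Xie14,Car}.
\item A visual metric induces a visual metric on each connected $\alpha$-invariant subgroup, and on the quotient by such a subgroup when it is normal \cite{CS}.
\end{enumerate}

The decomposition $\n=\bigoplus\n_\lambda$ is a grading. Vectors of $\n_\lambda$ are \emph{homogeneous of weight $\lambda$}, and so are the linear forms that vanish on all the other summands. We write $v_\lambda$ for the components of $v\in\n$. We put $\|\exp v\|=\max_\lambda|v_\lambda|^{1/\lambda}$, and abbreviate $\exp(tb)$ by $b^t$.

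A homeomorphism $f:N_1\to N_2$ of graded groups is \emph{tame} if for every $\epsilon>0$ there is $C$ such that
\begin{equation}\label{tame}
\|f(x)^{-1}f(xg)\|\leq C\max\big(\|g\|^{1-\epsilon},\|g\|^{1+\epsilon}\big)\qquad(x,g\in N_1),
\end{equation}
and the same holds for $f^{-1}$. The nilpotent part of $\alpha$ generates a flow of polynomial growth, so bi-Lipschitz maps for visual metrics are tame (compare \cite[Lemma 5.2]{CS}).

The \emph{cocycle} of a map $f$ is $c(x,g)=f(x)^{-1}f(xg)$. It satisfies $c(x,gg')=c(x,g)c(xg,g')$. If (\ref{tame}) holds and $b$ has weight $\lambda$, then uniformly in $x$,
\begin{equation}\label{small}
(\log c(x,b^t))_\mu=o(t)\quad\text{as }t\to0\text{ if }\mu>\lambda,\quad\text{and as }t\to\infty\text{ if }\mu<\lambda.
\end{equation}
We will use two consequences. First, a homomorphism satisfying (\ref{small}) is graded. Second, a quantity that is additive along the lines $xb^t$ and uniformly $o(t)$ as $t\to0$ vanishes, as one sees by subdividing.

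The elements $c(x,g)^{-1}c(x',g)$ are the \emph{variations} of $f$. For a family $\F$ of tame maps $N_1\to N_2$, let $\m(\F)$ be the smallest graded ideal of $\n_2$ that contains the logarithms of all their variations. Put $M=\exp\m(\F)$. For $f\in\F$, the map $g\mapsto c(x,g)M$ is a surjective graded homomorphism $\bar\varphi_f:N_1\to N_2/M$, independent of $x$. Its kernel $M_f$ is connected and graded, and $f$ maps the cosets of $M_f$ onto the cosets of $M$.

If $\F$ is stable under $f\mapsto e^{-t\beta}fe^{t\alpha}$, then $\m(\F)$ is $\beta$-invariant. In particular $\m_\alpha=\m(\F)$, where $\F$ is the group of bi-Lipschitz maps of $N$. This ideal is also invariant under $\Aut(N,\alpha)$.

The next lemma is a variant of \cite[Lemma 5.3]{CS}, with the same use of normalizers.

\begin{lemma}\label{cosets}
Let $f:N_1\to N_2$ be tame, and let $U_i\leq N_i$ be the subgroup generated by the weights $\leq\lambda$. Then $f(xU_1)=f(x)U_2$ for all $x$.
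\end{lemma}

\begin{proof}
Let $b$ have weight at most $\lambda$, and put $p(t)=c(x,b^t)$. Let $U_2=P_0\triangleleft P_1\triangleleft\cdots\triangleleft P_k=N_2$ be the chain of successive normalizers, which are graded. Suppose that $p$ lies in $P_i$, with $i\geq1$. All the weights of $P_i/P_{i-1}$ exceed $\lambda$. By (\ref{small}), the projection of $p$ to this group has zero derivative, so $p$ lies in $P_{i-1}$. Therefore $p$ lies in $U_2$, and $f(xU_1)\subset f(x)U_2$. The reverse inclusion follows from the same argument for $f^{-1}$.
\end{proof}

Finally, let $\fl$ be an abelian ideal of a nilpotent Lie algebra, and $L=\exp\fl$. A Lie monomial with two entries in $\fl$ vanishes. So the cosets of $L$ are affine subspaces in exponential coordinates, and multiplication is affine on a product of two cosets. It follows that \emph{an average, in exponential coordinates, of cocycles that agree modulo $L$ is a cocycle}.

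\section{A Mautner phenomenon for cocycles}\label{mautner}

We begin with the form of polynomial divergence that we need. Let $\n^1=\n$ and $\n^{i+1}=[\n,\n^i]$.

\begin{lemma}\label{divergence}
Let $\fk$ be a subalgebra of $\n$ that is not an ideal. There are $b\in\fk$ and $X\in\n$, with $Y=[X,b]\notin\fk$, having the following property. For $\sigma\in\R$ and $q_t=X^{\sigma/t}$,
$$q_tb^tq_t^{-1}=y_tk_t,\qquad k_t\in\exp\fk,\qquad y_t\to Y^\sigma\text{ as }t\to\infty.$$
\end{lemma}

\begin{proof}
Choose $b\in\fk\cap\n^i$ with $[\n,b]\not\subset\fk$ and $i$ maximal. Then $\fk_1=\fk\cap\n^{i+1}$ is an ideal. Choose $X\in\n^j$ with $[X,b]\notin\fk$ and $j$ maximal. Then $[\n^{j+1},b]\subset\fk_1$. We have $\Ad(q_t)(tb)=tb+z_t$, where $z_t=\sigma Y+O(1/t)$ lies in $\n^{j+1}$. Since $z_t$ and $b$ commute modulo $\fk_1$, we may take $y_t=\exp z_t$.
\end{proof}

Call a function $w$ on $N$ \emph{uniformly continuous} if $w(xq)\to w(x)$ uniformly in $x$ as $q\to1$. The following is the usual Mautner phenomenon.

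\begin{lemma}\label{functions}
If $w$ is uniformly continuous, then the Lie algebra of the closed subgroup $\{g:w(xg)=w(x)\text{ for all }x\}$ is an ideal.
\end{lemma}

\begin{proof}
Otherwise, Lemma \ref{divergence} gives $w(xy_t)=w(xq_tb^tq_t^{-1})=w(x)+o(1)$. Hence $w$ is invariant under every $Y^\sigma$, a contradiction.
\end{proof}

For the rest of this section, $F:N\to H$ is a map of graded groups satisfying (\ref{tame}), with cocycle $c$. We fix graded ideals $\fa\subset\h$ and $\m\subset\n$, with groups $A$ and $M$. We assume that $c(x,g)A$ does not depend on $x$, and that $c(x,m)\in A$ for $m\in M$.

Then $N$ acts on $V=\fa/[\fa,\fa]$ by $g\cdot v=\Ad(c(x,g))v$. The action is unipotent, and a vector of weight $\nu$ in $\n$ raises weights by $\nu$. For $m\in M$ and $q\in N$, let $a(x,m)$ and $r_q(x)$ be the classes in $V$ of the logarithms of $c(x,m)$ and $c(x,q)c(1,q)^{-1}$. Both are bounded in $x$. The cocycle identity gives
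\begin{align}
a(x,mm')&=a(x,m)+a(xm,m'),\label{add}\\
a(x,qmq^{-1})&=q\cdot a(xq,m)+r_q(x)-r_q(xqmq^{-1}).\label{conj}
\end{align}
For $\|q\|\leq1$, the component of weight $\mu$ of $r_q$ is $O(\|q\|^{\mu(1-\epsilon)})$, uniformly in $x$.

Let $\bar a(m)$ be the mean of $a(\cdot,m)$ for a right-invariant mean on $N$. Then $\bar a:M\to V$ is a continuous graded homomorphism, and $\bar a(qmq^{-1})=q\cdot\bar a(m)$. So $e=a-\bar a$ also satisfies (\ref{add}) and (\ref{conj}), and it has mean zero. These two identities show that each $e(\cdot,m)$ is uniformly continuous.

\begin{lemma}\label{cocycles}
For $\ell\in V^*$, the Lie algebra $\fk$ of the closed subgroup $\{m\in M:\ell(e(\cdot,m))=0\}$ is an ideal of $\n$.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma \ref{divergence}. Note that $y_t\in M$. Put
$$w_t(x)=t^{-1}\ell\big(X\cdot e(x,b^t)\big).$$
We have $\ell(e(\cdot,b^t))=0$, and $e(\cdot,b^t)=O(t)$ for $t\geq1$. So (\ref{add}) and (\ref{conj}) give, uniformly in $x$,
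$$\ell(e(x,y_t))=\ell\big(e(x,q_tb^tq_t^{-1})\big)=\ell\big(q_t\cdot e(xq_t,b^t)\big)+o(1)=\sigma w_t(xq_t)+o(1).$$
Let $w=\ell(e(\cdot,\exp Y))$. The case $\sigma=1$ and the uniform continuity of $w$ show that $w_t\to w$ uniformly. The general case then shows that $\ell(e(\cdot,Y^\sigma))=\sigma w$. We will prove that $w=0$, which contradicts $Y\notin\fk$.

By (\ref{add}), $w_t(xb^\tau)-w_t(x)=O(1/t)$ for each $\tau$. So $w$ is invariant under $b^\tau$. By Lemma \ref{functions}, it is invariant under the normal subgroup $B\subset M$ generated by these elements.

Fix a right-invariant mean on $B$. For $m\in B$, let $\Psi_x(m)$ be the mean of $k\mapsto e(kx,m)$ over $k\in B$. By (\ref{add}), $\Psi_x:B\to V$ is a continuous homomorphism. By (\ref{conj}),
$$\Psi_q(m)=q^{-1}\cdot\Psi_1(qmq^{-1}).$$
The right side is polynomial in $q$ and the left side is bounded, so $\Psi_q=\Psi_1$. Thus the mean of $k\mapsto w_t(kx)$ equals $\ell(X\cdot\Psi_1(\exp b))$ for all $x$ and $t$. As $t\to\infty$, this mean tends to $w(x)$. Hence $w$ is constant. Its mean over $N$ is zero, so $w=0$.
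\end{proof}

\begin{lemma}\label{lowhigh}
Let $\kappa>0$, and let $J$ be the normal subgroup of $N$ generated by the weights $<\kappa$ of $\m$. Let $\Lambda\subset V^*$ be a set of homogeneous forms of weights $\geq\kappa$, and let $V_0$ be the largest submodule of $V$ on which they all vanish. Then for $x,q\in N$ and $j\in J$,
$$a(x,j)-\bar a(j)\in V_0\qquad\text{and}\qquad r_q(xj)-r_q(x)\in V_0.$$
\end{lemma}

\begin{proof}
Call a homogeneous form $\ell$ \emph{good} if $\ell(e(\cdot,j))=0$ for all $j\in J$. Let $\ell\in\Lambda$, and let $b\in\m$ have weight $<\kappa$. By (\ref{small}) and (\ref{add}), $\ell(a(\cdot,b^t))=0$. Hence $\ell(e(\cdot,b^t))=0$, and $\ell$ is good by Lemma \ref{cocycles}.

Now let $\ell$ be any good form, of weight $\mu$. Let $X\in\n_\nu$ with $\ell\circ X\neq0$, so that $\mu>\nu$. For $q=X^s$ we then have $\ell(r_q)=o(s)$ uniformly. So (\ref{conj}) gives $0=s\,\ell(X\cdot e(xq,j))+o(s)$, and $\ell\circ X$ is good. This proves that $e(x,j)\in V_0$. The second assertion follows from (\ref{conj}).
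\end{proof}

\section{Proof of Theorem \ref{main}}

We prove the following more general statement.

\begin{theorem}\label{general}
Let $\F$ be a family of tame maps $N_1\to N_2$, and let $\m=\m(\F)$. Let $\ft$ be the ideal of $\n_2$ generated by the spaces $[\m_\lambda,[\m_\lambda,\m_\lambda]]$. Then $[\m_\lambda,\m_\mu]\subset\ft$ for $\lambda\neq\mu$.
\end{theorem}

Theorem \ref{main} follows. Indeed, if $\ft=0$ then $[\m,\m]$ is spanned by brackets $[v,v']$ with $v,v'\in\m_\lambda$. For homogeneous $X$, both terms of
\begin{equation}\label{jacobi}
[X,[v,v']]=[[X,v],v']+[v,[X,v']]
\end{equation}
are brackets of elements of $\m$ of different weights, so they vanish. If $\alpha$ is non-resonant, then $[v,v']$ itself vanishes.

Suppose that Theorem \ref{general} fails. Choose a graded ideal $\mathfrak i\supset\ft$ that is maximal among those not containing all the $[\m_\lambda,\m_\mu]$ with $\lambda\neq\mu$. Let $\pi:N_2\to H=N_2/\exp\mathfrak i$ be the projection, and let $\fa\subset\h$ be the image of $\m$.

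By maximality, every graded central line of $\h$ contains all the $[\fa_\lambda,\fa_\mu]$ with $\lambda\neq\mu$. One of these spaces is nonzero. So the center of $\h$ is a single line $\fz$, say of weight $W$, and
\begin{equation}\label{cross}
[\fa_\lambda,\fa_\mu]\subset\fz\quad(\lambda\neq\mu),\qquad[\fa_\lambda,[\fa_\lambda,\fa_\lambda]]=0.
\end{equation}
With the Jacobi identity, this gives $[\fa,[\fa,\fa]]=0$. Choose a form $\xi$ of weight $W$ that is nonzero on $\fz$, and put $\omega(v,v')=\xi([v,v'])$ for $v,v'\in\fa$. This skew form factors through $V=\fa/[\fa,\fa]$. By our choices,
\begin{equation}\label{nontrivial}
\omega(\fa_\lambda,\fa)\neq0\quad\text{for some }\lambda<W/2.
\end{equation}

Let $\fl$ be the largest ideal of $\h$ that is contained in $\fa$ and is $\omega$-orthogonal to every $\fa_\lambda$ with $\lambda\leq W/2$. It is graded and contains $[\fa,\fa]$. Put $L=\exp\fl$.

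\begin{lemma}\label{abelian}
The ideal $\fl$ is abelian.
\end{lemma}

\begin{proof}
If two weights add up to $W$, one of them is at most $W/2$. So $\omega$ vanishes on $\fl\times\fl$. By (\ref{cross}), $[\fl_\lambda,\fl_\mu]=0$ for $\lambda\neq\mu$. By (\ref{jacobi}), $[\fl_\lambda,\fl_\lambda]$ is then central in $\h$. It lies in $\fz\cap\ker\xi=0$.
\end{proof}

Fix $f\in\F$, and let $c$ be the cocycle of $\pi\circ f$. Let $J$ be the normal subgroup of $N_1$ generated by the weights $<W/2$ of $M_f$, and let $\fj$ be its Lie algebra.

We apply Lemma \ref{lowhigh} to the subgroup $M_f$, with $\kappa=W/2$ and with the forms $\omega(v,\cdot)$ for $v\in\fa_\lambda$, $\lambda\leq W/2$. Since $f$ is onto, the submodules of $V$ for $N_1$ and for $H$ are the same. So $V_0=\fl/[\fa,\fa]$. Choose a graded linear map $P:\fj\to\fa$ that vanishes on $[\fj,\fj]$ and lifts the differential of $\bar a$ modulo $\fl$. Put $p(j)=P(\log j)$, which is additive in $j$. The lemma says that for $x,q\in N_1$ and $j\in J$,
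\begin{equation}\label{modL}
\log c(x,j)\in p(j)+\fl\qquad\text{and}\qquad c(xj,q)\in c(x,q)L.
\end{equation}

We now average along $J$. An invariant mean is not enough for this, since the mean slope of a tame map can vanish. We use averages over large finite regions instead, with a polynomial bound for the errors.

Fix $\gamma>0$ such that the weights of $\n_1$ and $\n_2$, and their nonzero differences, are at least $3\gamma$ in absolute value. Write $\nabla_b$ for the left-invariant derivative along $b$. Given a constant $C_0$, a \emph{window of radius $R\geq1$} is a smooth probability density $\chi$ on $J$ such that:
\begin{itemize}
\item its support lies in $k_0\{k:\|k\|\leq C_0R\}$ for some $k_0\in J$;
\item $\|\nabla_b\chi\|_{L^1}\leq C_0|b|R^{\gamma-\nu}$ for all $b\in\fj_\nu$ and all $\nu$.
\end{itemize}

Fix a weight $\lambda<W/2$ and a variation $\exp v=c(x,q)^{-1}c(x',q)$. Thus $v\in\fa$. Define a form $\eta$ on $\fa$ and a function $u$ on $J$ by
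$$\eta(z)=\omega(z_\lambda,v),\qquad u(j)=\eta(\log c(1,j)).$$
Since $\eta$ vanishes on $[\fa,\fa]$,
\begin{equation}\label{increment}
u(kj)-u(k)=\eta(\log c(k,j))\qquad(k,j\in J).
\end{equation}

\begin{lemma}\label{window}
For $b\in\fj_\lambda$ and any window $\chi$ of radius $R$, we have $\left|\int u\,\nabla_b\chi\right|\leq CR^{-\gamma}$. The constant may depend on $f,x,x',q,b$ and $C_0$, but not on $\chi$, $k_0$ or $R$.
\end{lemma}

\begin{proof}
By (\ref{modL}), the cocycles $(y,g)\mapsto c(ky,g)$, for $k\in J$, agree modulo $L$. By Lemma \ref{abelian},
$$\tilde c(y,g)=\exp\int_J\log c(ky,g)\,\chi(k)\,dk$$
is a cocycle. It agrees with $c$ modulo $L$ and satisfies the same bounds (\ref{tame}) and (\ref{small}). Below, $y$ and $g$ range over a fixed finite set.

We first differentiate $\tilde c(y,\cdot)$ along $J$. For $z\in J$, write $\log c(k_0y,z)=p(z)+l(z)$ with $l(z)\in\fl$, and put $G=l-\frac12[p,l]$. Let $z=y^{-1}k_0^{-1}ky$. Then $c(ky,j)=c(k_0y,z)^{-1}c(k_0y,zj)$ for $j\in J$. As $\fa$ has step at most two and $\fl$ is abelian,
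$$\log c(ky,j)=p(j)+G(zj)-G(z)+\tfrac12\big[p(j),\,p(z)+l(z)+l(zj)\big].$$
Integrate against the density $\chi'(z)=\chi(k_0yzy^{-1})$, and substitute $zj^{-1}$ for $z$ in the terms involving $zj$. We find that $\log\tilde c(y,j)$ is smooth in $j$. Its differential $\Phi_y:\fj\to\fa$ at $j=1$ is
$$\Phi_y(b')=Pb'+\tfrac12\Big[Pb',\int(p+2l)\chi'\Big]-\int G\,\nabla_{b'}\chi'.$$

Let $b'$ have weight $\nu$. By (\ref{small}), $\Phi_y(b')$ has no component of weight greater than $\nu$. Only the last term contributes to a component of weight $\mu<\nu$. On the support of $\chi'$ we have $G_\mu=O(R^{\mu+\gamma})$, by (\ref{tame}). Also $\|\nabla_{b'}\chi'\|_{L^1}=O(R^{\gamma-\nu})$, since $\Ad(y)$ does not lower weights. As $\nu-\mu\geq3\gamma$, we obtain
\begin{equation}\label{graded}
\Phi_y=\Phi^0_y+O(R^{-\gamma}),
\end{equation}
where $\Phi_y^0$ is the weight-preserving part of $\Phi_y$.

Next we compare different cosets of $J$. We have
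$$\log\tilde c(yj,g)=\int\log c(ky,g)\,\chi(kyj^{-1}y^{-1})\,dk.$$
The function $\log c(\cdot,g)$ is bounded, so the derivative of this expression at $j=1$ is $O(R^{-\gamma})$. Differentiate the identity
$$\tilde c(y,j)\,\tilde c(yj,g)\,\tilde c(y,g)^{-1}=\tilde c(y,g)\,\tilde c(yg,g^{-1}jg)\,\tilde c(y,g)^{-1}$$
at $j=1$. Since $\tilde c(y,g)$ stays in a fixed compact set, (\ref{graded}) gives
\begin{equation}\label{transport}
\Phi_y^0\,\Ad(g)=\Ad(\tilde c(y,g))\,\Phi^0_{yg}+O(R^{-\gamma}).
\end{equation}
Each $\Ad$ is the identity plus a map that raises weights. So the weight-preserving part of (\ref{transport}) reads $\Phi^0_{yg}=\Phi^0_y+O(R^{-\gamma})$. Therefore $\Phi^0_y=\Phi^0_1+O(R^{-\gamma})$ for $y=x,x',xq,x'q$. Using (\ref{transport}) again, with $g=q$ and $y=x,x'$, we get
$$\Ad(\tilde c(x,q))\,\Phi^0_1=\Ad(\tilde c(x',q))\,\Phi^0_1+O(R^{-\gamma}).$$

Now $\tilde c(x,q)^{-1}\tilde c(x',q)=\exp\tilde v$ with $\tilde v\in v+\fl$. Since $\fa$ has step at most two, the last equation gives $[\tilde v,\Phi_1^0(b)]=O(R^{-\gamma})$. Apply $\xi$, and recall that $\Phi^0_1(b)\in\fa_\lambda$ and $\omega(\fa_\lambda,\fl)=0$. We obtain $\eta(\Phi_1(b))=O(R^{-\gamma})$. By (\ref{increment}), $\eta(\Phi_1(b))=-\int u\,\nabla_b\chi$.
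\end{proof}

\begin{lemma}\label{vanishing}
We have $\omega(\fa_\lambda,v)=0$.
\end{lemma}

\begin{proof}
Suppose that $\eta\neq0$, and choose $Y\in\m_\lambda$ whose image in $\fa$ satisfies $\eta=1$. Let $\lambda_-$ and $\lambda_+$ be the smallest and largest weights of $\n_1$. Put $\theta=\gamma/\lambda_+$ and $\theta'=\theta\lambda_-/\lambda_+$. Fix $\epsilon>0$ with
$$(1+\epsilon)^2(1-\theta')<1\qquad\text{and}\qquad(1+\epsilon)(\lambda-\gamma)<\lambda.$$
Let $S\to\infty$ and $R=S^{1+\epsilon}$.

Let $U\subset J$ be the subgroup of $M_f$ generated by its weights $\leq\lambda$. Apply Lemma \ref{cosets} to the tame map $m\mapsto f(1)^{-1}f(m)$ from $M_f$ onto $M$. It gives $j\in U$ with $f(j)=f(1)\exp(S^\lambda Y)$. Thus $u(j)=S^\lambda$, and $\|j\|=O(R)$ because $f^{-1}$ is tame.

Fix a homogeneous basis of the weights $\leq\lambda$ of $M_f$. Products of boundedly many elements of the corresponding one-parameter subgroups, with bounded parameters, cover a neighbourhood of $1$ in $U$. By dilating, we can write $j$ as a product of boundedly many factors $b^T$, each of norm $O(R)$. By (\ref{small}) and (\ref{increment}), $u$ is constant along the factors of weight less than $\lambda$. So there are $k_0\in U$, a basis vector $b\in\fj_\lambda$ and $T=O(R^\lambda)$ with
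\begin{equation}\label{large}
|u(k_0b^T)-u(k_0)|\geq C^{-1}S^\lambda.
\end{equation}

Let $\psi$ be a fixed smooth probability density on the unit ball of $J$, dilated to the radius $\rho=R^{1-\theta}$. For $|\tau|\leq|T|$ put $\chi_\tau(k)=\psi(k_0^{-1}kb^{-\tau})$. For a unit vector $b'\in\fj_\nu$, the component of weight $\mu\geq\nu$ of $\Ad(b^\tau)b'$ is $O(R^{\mu-\nu})$. Hence
$$\|\nabla_{b'}\chi_\tau\|_{L^1}=\|\nabla_{\Ad(b^\tau)b'}\psi\|_{L^1}\leq C\sum_\mu R^{\mu-\nu}\rho^{-\mu}\leq C'R^{\gamma-\nu}.$$
So the $\chi_\tau$ are windows of radius $R$, for a constant $C_0$ independent of $S$. Since $\partial_\tau\chi_\tau=-\nabla_b\chi_\tau$, Lemma \ref{window} gives
$$\Big|\int u\chi_T-\int u\chi_0\Big|\leq C|T|R^{-\gamma}=o(S^\lambda).$$

On the other hand, if $\|k\|\leq\rho$ then $\|b^{-\tau}kb^\tau\|=O(R^{1-\theta'})$. To see this, dilate by $1/R$: then $b^\tau$ becomes bounded and $|\log k|$ becomes $O(R^{-\theta\lambda_-})$. By (\ref{increment}) and (\ref{tame}),
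$$\Big|\int u\chi_\tau-u(k_0b^\tau)\Big|=O\big(R^{\lambda(1-\theta')(1+\epsilon)}\big)=o(S^\lambda).$$
The last two estimates contradict (\ref{large}).
\end{proof}

We can now finish the proof of Theorem \ref{general}. Let
$$\mathfrak s=\{z\in\fa:\omega(\fa_\lambda,z)=0\text{ for all }\lambda<W/2\}.$$
This graded subspace contains $[\fa,\fa]$, so it is a subalgebra. It does not depend on $f$, and it is proper in $\fa$ by (\ref{nontrivial}). By Lemma \ref{vanishing}, the subgroup $E$ generated by the variations of $\pi\circ f$ lies in $\exp\mathfrak s$.

The subgroup $E$ is normal in $H$. Indeed, if $d=c(x,g)^{-1}c(x',g)$, then
$$c(xg,k)^{-1}\,d\,c(xg,k)=\big(c(x,gk)^{-1}c(x',gk)\big)\big(c(xg,k)^{-1}c(x'g,k)\big)^{-1},$$
and $c(xg,k)$ takes every value in $H$ as $k$ varies. So $\log E$ spans an ideal of $\h$ contained in $\mathfrak s$. Its homogeneous components span a graded ideal contained in $\mathfrak s$.

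Thus, for all $f\in\F$, the logarithms of the variations of $\pi\circ f$ lie in the largest graded ideal of $\h$ contained in $\mathfrak s$. The preimage of this ideal in $\m$ is a graded ideal strictly smaller than $\m$. This contradicts the definition of $\m(\F)$. \qed

\begin{proof}[Proof of Corollary \ref{rigid}]
Let $\m=\m_\alpha$. If $v\in\m_\lambda$ and $X$ is homogeneous, then $[v,X]$ is an element of $\m$ of higher weight. So $\mathrm{ad}_v^2=0$ by Theorem \ref{main}. Hence all the weights of $\m$ exceed $\lambda^*$.

Let $c$ be the cocycle of a bi-Lipschitz map, and work modulo $[\n,\m]$, so that $\m$ is central. For $b$ of weight at most $\lambda^*$, the quantity $\log(c(x,b^t)^{-1}c(x',b^t))\in\m/[\n,\m]$ is additive along the pair of lines $(xb^t,x'b^t)$. It is uniformly $o(t)$ by (\ref{tame}), so it vanishes. Such vectors $b$ generate $\n$. Thus every bi-Lipschitz map is affine modulo $[\n,\m]$. Minimality gives $\m=[\n,\m]$, so $\m=0$.

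Every bi-Lipschitz map is therefore a translation composed with an automorphism $\varphi$, and $e^{-t\alpha}\,d\varphi\,e^{t\alpha}$ is bounded for $t\in\R$. The entries of this matrix are combinations of functions $t^ke^{\nu t}$ with $\nu$ real, so they are constant. Hence $\varphi\in\Aut(N,\alpha)$. Conversely all these affine maps are bi-Lipschitz, and we conclude by (Fact 1).
\end{proof}

\section{Averaging along an abelian subgroup}\label{averaging}

To lift an isomorphism from a quotient we need an average that remains invertible. From now on we use the bi-Lipschitz condition, and not only tameness.

\begin{lemma}\label{folner}
Let $g:(\m_1,\varrho_\alpha)\to(\m_2,\varrho_\beta)$ be a bi-Lipschitz map of abelian groups. There are F\o lner sets $B_k\subset\m_1$ such that
$$\Phi(m)=\lim_k\frac1{|B_k|}\int_{B_k}\big(g(p+m)-g(p)\big)\,dp$$
exists for all $m$ and defines a linear isomorphism.
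\end{lemma}

\begin{proof}
Apply (Fact 2) and (Fact 3) to the successive quotients. We get invariant flags $0=K_0\subset\dots\subset K_r=\m_1$ and $0=K_0'\subset\dots\subset K'_r=\m_2$, depending only on the derivations, such that $g$ maps the cosets of $K_i$ onto those of $K_i'$. The derivations act by scalars on $K_i/K_{i-1}$ and $K_i'/K'_{i-1}$. The two scalars are equal, by comparing topological and Hausdorff dimensions.

So the maps induced by $g$ between the cosets of these two spaces are uniformly bi-Lipschitz for Euclidean norms. By Rademacher's theorem, their derivatives define a bounded measurable function $D_ig$ on $\m_1$, whose values are invertible almost everywhere.

The maps $g_t(p)=e^{-t\beta}(g(e^{t\alpha}p)-g(0))$ are uniformly bi-Lipschitz, and $D_ig_t=D_ig\circ e^{t\alpha}$. Along a sequence $t_k\to+\infty$ they converge locally uniformly to a bi-Lipschitz map $g_\infty$. Then $D_ig_{t_k}\to D_ig_\infty$ weakly.

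Take a common Lebesgue point of the $D_ig_\infty$, for the doubling quasi-metric $\varrho_\alpha$, at which they are all invertible. Around it there is a small ellipsoid $B$, the image of a Euclidean ball under some $e^{-s\alpha}$, on which all the $D_ig_\infty$ have invertible averages. The sets $B_k=e^{t_k\alpha}B$ are convex with inradius tending to infinity, so they are F\o lner sets.

After passing to a subsequence, $\Phi$ exists, and it is linear by the F\o lner property. It maps $K_i$ into $K_i'$. The map it induces on $K_i/K_{i-1}$ is the limit of the averages of $D_ig$ over $B_k$. This limit is the average of $D_ig_\infty$ over $B$, so $\Phi$ is invertible.
\end{proof}

\begin{lemma}\label{lift}
Let $f:(N_1,\varrho_\alpha)\to(N_2,\varrho_\beta)$ be bi-Lipschitz. Let $M_1\triangleleft N_1$ and $M_2\triangleleft N_2$ be connected abelian subgroups invariant under the derivations. Suppose that the cocycle of $f$ is congruent modulo $M_2$ to a homomorphism $\bar\varphi:N_1\to N_2/M_2$ with kernel $M_1$. Then $\bar\varphi$ lifts to an isomorphism $\varphi:N_1\to N_2$ with $d\varphi\circ\alpha=\beta\circ d\varphi$.
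\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of continuous cocycles $c:N_1\times N_1\to N_2$ that are congruent to $\bar\varphi$ modulo $M_2$ and satisfy
$$|e^{-t\beta}\log c(x,e^{t\alpha}g)|\leq C\qquad\text{for all }x,t\text{ and }\varrho_\alpha(1,g)\leq1.$$
We choose $C$ so that $\mathcal C$ contains the cocycle $c_f$ of $f$. In exponential coordinates $\mathcal C$ is convex, since $M_2$ is abelian. It is compact for locally uniform convergence, by the Arzel\`a--Ascoli theorem. The group $N_1$ acts on it affinely, by left translation of $x$.

Apply Lemma \ref{folner} to $m\mapsto f(1)^{-1}f(m)$, which maps $M_1$ onto $M_2$. Let $c'\in\mathcal C$ be a limit of the averages of $c_f(kx,g)$ over $k\in B_i$, as $i\to\infty$. Then $c'(xm,g)=c'(x,g)$ for $m\in M_1$. So $\Phi_x=\log c'(x,\exp(\cdot))$ is a linear map $\m_1\to\m_2$, and $\Phi_1=\Phi$ is invertible. The cocycle identity gives
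$$\Phi_q=\Ad(\bar\varphi(q))^{-1}\,\Phi\,\Ad(q).$$
This is a bounded polynomial function of $q$, so $\Phi_q=\Phi$.

Hence the cocycles of $\mathcal C$ that equal $\exp\Phi(\log m)$ at every $(x,m)\in N_1\times M_1$ form a nonempty compact convex invariant set. Since $N_1$ is amenable, Day's theorem \cite{Day} gives a fixed point in it. A fixed point is a homomorphism $\varphi$. It is bijective on $M_1$ and on the quotient, so it is an isomorphism. Finally $e^{-t\beta}\,d\varphi\,e^{t\alpha}$ is bounded, and therefore constant, as in the proof of Corollary \ref{rigid}.
\end{proof}

\section{Proof of Theorem \ref{description}}

Let $\alpha$ and $\beta$ be non-resonant, and let $f:(N_1,\varrho_\alpha)\to(N_2,\varrho_\beta)$ be bi-Lipschitz. Put $\m(f)=\m(\{e^{-t\beta}fe^{t\alpha}:t\in\R\})$. This is the smallest $\beta$-invariant ideal modulo which $f$ is affine. It is abelian by Theorem \ref{general}.

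The homomorphism $\bar\varphi_f$ is Lipschitz, so it intertwines the derivations. Its kernel has an $\alpha$-invariant Lie algebra $\m_1$, of the same dimension as $\m(f)$, and $f^{-1}$ is affine modulo $\m_1$. Thus $\m(f^{-1})\subset\m_1$ and $\dim\m(f^{-1})\leq\dim\m(f)$. By symmetry these dimensions are equal. So $\m_1=\m(f^{-1})$, which is abelian as well.

Lemma \ref{lift} now gives an isomorphism $\varphi:N_1\to N_2$ that intertwines $\alpha$ and $\beta$, and such that
\begin{equation}\label{form}
f(x)=f(1)\,\varphi(x)\exp n(x),\qquad n(x)\in\m(f).
\end{equation}

Suppose that $(N_1,\alpha)=(N_2,\beta)=(N,\alpha)$. Then $\m(f)\subset\m_\alpha$, and $\varphi$ preserves $\m_\alpha$. So $s=d\varphi^{-1}\circ n$ takes values in $\m_\alpha$, and $f(x)=f(1)\varphi(x\exp s(x))$. The cocycle of $x\mapsto x\exp s(x)$ is
\begin{equation}\label{shearcocycle}
g\,\exp\big(s(xg)-\Ad(g^{-1})s(x)\big).
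\end{equation}
This map is Lipschitz, so $s$ satisfies (\ref{shear}). This proves the first assertion.

For the converse, let $s\in\mathcal S(\fa)$, and replace $s$ by $\epsilon s$ in (\ref{shearcocycle}). Given $g\neq1$, apply the dilation $e^{t\alpha}$ that takes $g$ to the unit sphere of $\varrho_\alpha$. By (\ref{shear}), it takes the second factor to an element whose logarithm is $O(\epsilon)$, uniformly in $x$ and $g$. The unit sphere is compact. So for small $\epsilon$ the product is at distance between $1/2$ and $2$ from the identity. Hence $x\mapsto x\exp(\epsilon s(x))$ changes distances by a factor of at most $2$. Its image is closed, and it is open by invariance of domain, so the map is onto. \qed

\begin{proof}[Proof of Corollary \ref{classification}]
A non-resonant group of Carnot type has $N$ abelian and $\alpha$ scalar, so it is determined by the dimension of its boundary. By (Fact 1) we may therefore assume that neither group is of Carnot type. After rescaling $\beta$, there is a bi-Lipschitz map $N_1\to N_2$. The isomorphism $\varphi$ in (\ref{form}) intertwines the derivations, so it extends to an isomorphism of the Heintze groups.
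\end{proof}

\end{document}
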